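\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\coex{{\rm Coex}}
\def\Cox{\hfill \Box}
\def\eps{\varepsilon}
\begin{document}

\title{Coexistence in the two-type Richardson model\\
is not monotone on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the two-type Richardson model, two infections with rates $1$ and $\lambda\geq1$ compete for the vertices of a graph. The coexistence region of the graph is the set of $\lambda$ for which both can grow forever with positive probability. Deijfen and H\"aggstr\"om found graphs on which coexistence is possible at some rate and impossible at a rate closer to $1$, and suggested that transitivity should exclude this. We show that it does not: the phenomenon occurs on a Cayley graph of a nilpotent group. We also determine all coexistence regions of graphs of bounded degree. They are exactly the subsets of $[1,\infty)$ that are the union of an open set and a countable set.
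\end{abstract}

\section{Introduction}

Let $\cG$ be a connected graph of bounded degree. In the two-type Richardson model on $\cG$, a vertex carrying infection $1$ passes it to each uninfected neighbor at rate $1$, and a vertex carrying infection $2$ does so at rate $\lambda\geq1$. An infected vertex keeps its type forever. A type {\em survives} if it reaches infinitely many vertices, and {\em infinite coexistence} is the event that both types survive. Following Deijfen and H\"aggstr\"om \cite{DH}, we let $\coex(\cG)$ be the set of $\lambda\geq1$ for which this event has positive probability from some finite initial configuration.

H\"aggstr\"om and Pemantle \cite{HP1} conjectured that $\coex(\Z^d)=\{1\}$ for $d\geq2$. It is known that this set contains $1$ \cite{HP1,GM,Hof} and is countable \cite{HP2}. A recent preprint of Amir, Elboim and Kozma \cite{AEK} proves the conjecture for $d=2$ and lists $d\geq3$ as open. By countability, the conjecture would follow in every dimension from the monotonicity property
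\begin{equation}\label{eq:mono}
\lambda\in\coex(\cG)\ \mbox{ and }\ 1<\lambda'<\lambda
\quad\Longrightarrow\quad\lambda'\in\coex(\cG).
\end{equation}

It was shown in \cite{DH} that (\ref{eq:mono}) fails on some graphs. Finite sets, bounded intervals and unbounded increasing sequences were obtained there as coexistence regions, and it was left open whether every countable set is one. Those graphs have separate routes built for the two types. The authors guessed that monotonicity holds on transitive graphs, and repeated the guess in the survey \cite{DHs}. The closest result we know of in this direction is due to Candellero and Stauffer \cite{CS}. It concerns a different model, first-passage percolation in a hostile environment, which they show to be nonmonotone in its seed density on a quasi-transitive graph.

We settle both questions from \cite{DH}.
\begin{itemize}
\item A subset of $[1,\infty)$ is a coexistence region if and only if it is the union of an open set and a countable set. Graphs of maximum degree $3$ suffice (Theorem \ref{thm:all}).
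\item There is a Cayley graph of a finitely generated nilpotent group on which (\ref{eq:mono}) fails. Coexistence is possible throughout an interval of large rates, and impossible at all but countably many points of an interval of rates close to $1$ (Theorem \ref{thm:main}).
\end{itemize}
The second statement is our main result. It shows that a proof of (\ref{eq:mono}) for $\Z^d$ has to use more than transitivity and polynomial growth, and that the countability theorem of \cite{HP2} does not extend to groups of polynomial growth. It does not decide the case of $\Z^d$ itself. In our example the fast type survives in a winding corridor, which the slow type keeps extending ahead of it. A scenario of this kind is the main one that has to be excluded on $\Z^2$ in \cite{AEK}.

Section \ref{sect:general} treats general graphs and is independent of the rest. The Cayley graphs are introduced in Section \ref{sect:cayley}, and the two halves of the main result are proved in Sections \ref{sect:coex} and \ref{sect:noncoex}.

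We construct the processes for all $\lambda$ from one family of i.i.d.\ mean $1$ exponential edge weights $X(e)$. Type $1$ needs time $X(e)$ to cross $e$, and type $2$ needs time $X(e)/\lambda$. Let $T(u,v)$ be the least total weight of a path from $u$ to $v$; a minimizing path is a {\em geodesic}. Write $S_1,S_2$ for the initial sets and $\tau(v)$ for the infection time of $v$. We use three elementary facts.
\begin{description}
\item{(P1)} We have $|\tau(u)-\tau(v)|\leq T(u,v)$, so $\tau(v)\leq T(S_1,v)$. If $v$ gets type $1$, then $\tau(v)=T(S_1,v)$, and the infection arrives along a geodesic.
\item{(P2)} Let $v_0,v_1,\ldots$ be a path whose first $j$ edges have total weight $W_j$. If $v_0$ gets type $2$ and $\tau(v_0)+W_j/\lambda<T(S_1,v_j)$ for all $j\geq1$, then each $v_j$ gets type $2$ by time $\tau(v_0)+W_j/\lambda$.
\item{(P3)} A surviving type has an infinite path of infections.
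\end{description}
The first holds because neither type needs more than $X(e)$ to cross $e$. The second follows from the first by induction, and the third is K\"onig's lemma.

\section{General graphs}\label{sect:general}

\begin{theorem}\label{thm:all}
For $A\subseteq[1,\infty)$, the following are equivalent.
\begin{description}
\item{(i)} $A=\coex(\cG)$ for a graph of bounded degree.
\item{(ii)} $A=\coex(\cG)$ for an infinite graph with all degrees at most $3$.
\item{(iii)} $A$ is the union of an open set and a countable set.
\end{description}
\end{theorem}
The construction uses the spines and bridges of \cite{DH}. Each new spine is attached to the main spine only. This prevents type $2$ from surviving by changing spine infinitely often, which might otherwise add limit points to $A$.

\medskip\noindent{\bf Proof.}
Theorem 4.1 of \cite{DH} states that $\coex(\cG)$ contains at most countably many of its boundary points. Thus (i) implies (iii), and only the implication from (iii) to (ii) needs proof. A half-line gives $A=\emptyset$. Otherwise write $A=\bigcup_{i\geq1}[a_i,b_i]$, allowing $a_i=b_i$ and repetitions. Define $r_i\geq0$ and $s_i\geq1+r_i$ by
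\[
s_i/(1+r_i)=a_i,\qquad s_i+r_i=b_i .
\]
Start from a vertex $x_{0,0}$, and at stage $n\geq1$ add the following.
\begin{description}
\item{(a)} A path of length $L_n$ from $x_{n-1,0}$ to a new vertex $x_{n,0}$. Let $y_{n,i}$ be the vertex $i$ steps before its end.
\item{(b)} For $1\leq i<n$, a path of length $\lceil s_iL_n\rceil$ from $x_{n-1,i}$ to a new vertex $x_{n,i}$.
\item{(c)} A new vertex $x_{n,n}$ and, for $1\leq i\leq n$, a path (a bridge) of length $\lceil r_iL_n+L_n^{7/8}\rceil$ from $y_{n,i}$ to $x_{n,i}$.
\end{description}
All degrees are at most $3$. The paths in (a) form the main spine, and those in (b) with a given $i$ form spine $i$.

Let $E_n$ be the event that every subpath of a path in (a)--(c) has weight within $L_n^{3/4}$ of its length, and that the earlier stages have total weight at most $L_n^{3/4}$. By Kolmogorov's inequality we can choose $L_n>n^2$ successively so that $\P(E_n)\geq1-2^{-n}$. Below, $n$ is large, $E_n$ and $E_{n+1}$ occur, and $L=L_n$. The first $n$ stages are then fully infected before any infection can return to them through stage $n+1$.

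Suppose that $\lambda\in[a_i,b_i]$. Fix a large $k$. Initially give type $2$ to $x_{k,i}$ and type $1$ to the rest of the first $k$ stages. On $\bigcap_{n>k}E_n$, we claim that $x_{n,i}$ is the only one of $x_{n,0},\ldots,x_{n,n}$ to get type $2$, for every $n\geq k$. Assume this for $n-1$. Type $2$ cannot reach $y_{n,i}$ before time
\[
(b_iL+L^{7/8})/\lambda-O(L^{3/4}),
\]
whereas $\tau(y_{n,i})\leq L+O(L^{3/4})$. Type $1$ cannot reach $x_{n,i}$ before time
\[
(1+r_i)L+L^{7/8}-O(L^{3/4}),
\]
whereas type $2$ needs only $s_iL/\lambda+O(L^{3/4})$, and $s_i/\lambda\leq1+r_i$. The claim follows, so $\lambda\in\coex(\cG)$.

Conversely, fix $\lambda$ and a finite initial configuration. Almost surely $E_n$ occurs for all large $n$. A route to the main spine over a bridge of stage $n$ has weight at least $L+L^{7/8}-O(L^{3/4})$. Hence geodesics from the initial sets to the stage $n$ part of the main spine follow that spine from $x_{n-1,0}$. By (P1), beyond some point of the main spine the predecessor of a type $1$ vertex also has type $1$. So the main spine eventually has a single type. If $\lambda=1$, we may assume by symmetry that this is type $1$.

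If it is type $2$ and $\lambda>1$, then, uniformly in $1\leq i\leq n$,
\[
\tau(x_{n,i})\leq(\lambda^{-1}+r_i)L+o(L),\qquad
T(S_1,x_{n,i})\geq(1+r_i)L-o(L).
\]
By (P1) all the $x_{n,i}$ get type $2$, and type $1$ is cut off.

If it is type $1$ and type $2$ survives, then an infinite path of type $2$ infections eventually follows one spine $i$. Thus $\tau(x_{n,i})=s_iL/\lambda+o(L)$ and $\tau(y_{n,i})=L+o(L)$. From (P1) we get $s_i/\lambda\leq1+r_i$. Type $1$ cannot enter the bridge before time $\tau(y_{n,i})$, so $\tau(y_{n,i})\leq\tau(x_{n,i})+r_iL/\lambda+o(L)$, which gives $\lambda\leq s_i+r_i$. Hence $\lambda\in[a_i,b_i]$. $\Cox$

\section{Cayley graphs}\label{sect:cayley}

The rest of the paper is devoted to the following result.
\begin{theorem}\label{thm:main}
There are a Cayley graph $\cG$ of a finitely generated nilpotent group and nondegenerate intervals $I\subset(1,2)$ and $I'\subset(2,\infty)$ such that
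\begin{description}
\item{(a)} for each $\lambda\in I'$, infinite coexistence has positive probability from some configuration with one vertex of each type;
\item{(b)} $\coex(\cG)\cap I$ is at most countable.
\end{description}
In particular, (\ref{eq:mono}) fails for $\cG$.
\end{theorem}

We first describe what $\cG$ looks like on large scales. Let $V=\R^D$ and $W=\R^m$. A {\em bracket} is a skew-symmetric bilinear map $[\cdot,\cdot]:V\times V\to W$ whose values span $W$. It makes $\G=V\times W$ a nilpotent group, with product and dilations
\[
(x,z)(x',z')=(x+x',\,z+z'+\tfrac12[x,x']),\qquad\Delta_s(x,z)=(sx,s^2z).
\]
An absolutely continuous path $(x(t),z(t))$ is {\em horizontal} if $\dot z=\frac12[x,\dot x]$, and we call $\dot x$ its velocity. Given a norm $N$ on $V$, the path has length $\int N(\dot x)$. Minimizing length defines the Carnot--Carath\'eodory metric $d=d_N$. Put $h(g)=d(0,g)$.

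We use the following standard facts. The metric $d$ is left-invariant, proper and geodesic, and $\Delta_s$ multiplies it by $s$. Its Lipschitz paths are horizontal, and
\[
N(x)\leq h(x,z)\leq N(x)+C|z|^{1/2}.
\]
The constant $C$ is locally uniform in the bracket and the norm. Using the same velocity for two nearby brackets and then correcting $z$, we see that $d$ depends continuously on the bracket and the norm, uniformly on compact sets.

Benjamini and Tessera \cite{BT} proved that first-passage percolation on nilpotent Cayley graphs scales to metrics of this kind. Auffinger and Gorski \cite{AG} realized every such metric with stationary weights. We need an approximate realization with independent exponential weights. It comes from taking a product with a large complete graph, where passage times are nearly deterministic (compare \cite{J}).

\begin{prop}\label{prop:scale}
Fix a bracket with rational coefficients, a norm $N_0$ and $\eta\in(0,1)$. There are a Cayley graph $\cG$ of a finitely generated nilpotent group, a map $\pi$ from its vertices onto a cocompact lattice of $\G$ containing $\Z^D\times\{0\}$, and a constant $\mu>0$ with the following property. Multiply all weights by $\mu$, and write $v^R=\Delta_{1/R}\pi(v)$. Almost surely, every sequence $R\to\infty$ has a subsequence along which, for some norm $N$ with $|N-N_0|\leq\eta N_0$,
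\begin{equation}\label{eq:scale}
T(u,v)/R-d_N(u^R,v^R)\to0
\end{equation}
uniformly for $u^R,v^R$ in compact sets. The edge weights in these regions are uniformly $o(R)$.
\end{prop}
{\bf Proof.}
For a suitable integer $k_0$, the set $\Gamma=\Z^D\times k_0^{-1}\Z^m$ is a cocompact lattice. Let $L$ be large, and let $S$ be a finite symmetric generating set whose projection to $V$ is $\{x\in\Z^D:N_0(x)\leq L\}$. Let $N_S$ be the norm whose unit ball is the convex hull of this projection, so that $LN_S$ is close to $N_0$. By Pansu's theorem \cite{P}, the word metric $d_S$ satisfies $d_S(0,g)/d_{N_S}(0,g)\to1$ as $g\to\infty$.

Let $\cG$ be the Cartesian product of this Cayley graph with the complete graph on $M$ vertices. It is a Cayley graph of $\Gamma\times\Z/M\Z$, and we let $\pi$ be the projection to $\Gamma$. Fix a small $\eps>0$. We claim that if $M$ is large and $k=d_S(\pi u,\pi v)$, then
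\begin{equation}\label{eq:mean}
(1-\eps)k\frac{\log M}{M}-o(k)\leq\E T(u,v)\leq(1+\eps)k\frac{\log M}{M}+1 .
\end{equation}

For the upper bound, follow a shortest sequence of fibres of $\pi$. In each fibre, spread from the entry vertex until $j=\lceil M/\sqrt{\log M}\rceil$ vertices are reached. Then use the lightest of their $j$ edges to the next fibre. The expected cost is at most
\[
\sum_{i<j}\frac1{i(M-i)}+\frac1j\leq(1+\eps)\frac{\log M}M.
\]
One more edge suffices in the last fibre.

For the lower bound, take $\theta=(1+\eps)M-1$, so that $\E e^{-\theta X(e)}=1/((1+\eps)M)$. Sum over self-avoiding paths according to their number $j$ of steps between fibres. This gives
\[
\P(T(u,v)\leq t)\leq e^{\theta t}\sum_{j\geq k}
\Big(\frac{|S|}{(1+\eps)M}\Big)^j\Big(\frac{1+\eps}{\eps}\Big)^{j+1}.
\]
At $t=(1-\eps)k(\log M)/M$ the right side is at most $C_\eps(|S|M^{-\eps^2}/\eps)^k$. This proves (\ref{eq:mean}).

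Now multiply the weights by $\mu=LM/\log M$. If $L$ is large and $\eps$ is small, then on compact sets $\E T(u,v)/R$ lies between $(1\pm\eta)d_{N_0}(u^R,v^R)$, up to $o(1)$. Since $\E T$ is an invariant metric, the Arzel\`a--Ascoli argument gives a subsequential limit $d$. It is a left-invariant metric on $\G$ lying between $(1\pm\eta)d_{N_0}$.

By \cite[Section 2]{BT}, on a graph of polynomial growth with these weights, almost surely $|T-\E T|=O(\sqrt{R\log R})$ uniformly on the ball of radius $R$. The largest weight in that ball is $O(\log R)$ by the Borel--Cantelli lemma. So $T/R$ also converges to $d$. The $T$-geodesics supply midpoints for $d$, which is therefore geodesic.

Berestovskii's theorem \cite{B} states that a left-invariant geodesic metric on a connected Lie group, inducing its topology, is the Carnot--Carath\'eodory metric of a norm on a generating subspace of the Lie algebra. That subspace consists of the directions of Lipschitz one-parameter subgroups, so here it is $V$. Thus $d=d_N$ with $N(x)=d(0,(x,0))$, and $|N-N_0|\leq\eta N_0$. $\Cox$

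\medskip\noindent
The factor $\mu$ only changes the unit of time, and we keep it from now on. Consider paths in $\cG$ of weight $O(R)$ whose rescaled starting points stay bounded, and parametrize them by weight divided by $R$. By (\ref{eq:scale}), their rescaled images stay bounded and converge along a further subsequence to a $1$-Lipschitz path for $d_N$.

\section{A coexistence result}\label{sect:coex}

In the scaling limit, type $2$ moves at speed $\lambda$ and can be at $g$ at time $t$ only if $h(g)\geq t$. We look for a region in which it can keep moving forever but which it cannot leave. Call a compact set $\cC\subset\G$, disjoint from $V\times\{0\}$, a {\em $\lambda$-trap} if the following hold.
\begin{description}
\item{(T1)} If $\sigma:[\frac12,1]\to\G$ is $\lambda$-Lipschitz, $\Delta_{1/t}\sigma(t)\in\cC$ for all $t$, and $h(\sigma(1))\geq1$, then $\sigma(1)$ is interior to $\cC$.
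\item{(T2)} There are $Q>1$ and a path $\gamma:(0,\infty)\to\G$ with Lipschitz constant less than $\lambda$ such that, for all $t$, we have $\gamma(Qt)=\Delta_Q\gamma(t)$ and $h(\gamma(t))>t$, and $\Delta_{1/t}\gamma(t)$ is interior to $\cC$.
\end{description}
A trap remains a trap under small changes of $\lambda$, the bracket and the norm. For (T1), a sequence of counterexamples would have a subsequence converging to a counterexample. For (T2), take a fine partition of $[1,Q]$, join the corresponding points of $\gamma$ by geodesics of the new metric, and extend by dilation.

\begin{lemma}\label{lem:coex}
Suppose that a rational bracket and a norm $N_0$ have a $\lambda_0$-trap, where $\lambda_0>1$. Then for all small $\eta$ and all $\lambda$ near $\lambda_0$, the graph in Proposition \ref{prop:scale} admits infinite coexistence from one vertex of each type.
\end{lemma}
{\bf Proof.}
Take $\eta$ and $|\lambda-\lambda_0|$ small. Then, for all norms with $|N-N_0|\leq\eta N_0$, property (T1) holds, the Lipschitz constant of $\gamma$ is uniformly less than $\lambda$, and $h(\gamma(t))\geq(1+c)t$ for a fixed $c>0$.

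Let $t_j=(1+c')^j$, where $0<(\lambda+1)c'<c/2$. Choose a vertex $o$ with $\pi(o)=0$, and vertices $v_j$ with $\pi(v_j)$ nearest to $\gamma(t_j)$. Almost surely, for all large $j$,
\[
T(v_j,v_{j+1})<\lambda(t_{j+1}-t_j),\qquad T(o,v_j)>(1+c/2)t_j .
\]
Every vertex $v$ on the geodesic from $v_j$ to $v_{j+1}$ then has $T(o,v)>t_{j+1}$. Start type $1$ from $o$ at time $0$, and type $2$ from $v_j$ at time $t_j$. The bound $\tau\leq T(o,\cdot)$ and (P2) remain valid, so type $2$ survives when $j$ is large.

We claim that, almost surely for all large $j$, every type $2$ vertex $v$ satisfies $v^{\tau(v)}\in\cC$. Otherwise, for infinitely many $j$, let $v$ be the first exception and put $R=\tau(v)\geq t_j$. Pass to a subsequence along which (\ref{eq:scale}) holds and $t_j/R\to t_*\in[0,1]$. We may assume that the rescaled infection path from $v_j$ to $v$ converges to a $\lambda$-Lipschitz path on $[t_*,1]$. If $t_*>\frac12$, extend it backwards by a limit of the paths $\Delta_{1/R}\gamma(Rt)$. On $[\frac12,1]$ the resulting path satisfies the hypotheses of (T1), since $T(o,v)\geq R$. Its endpoint is a limit of points outside $\cC$, a contradiction.

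The claim shows that type $1$ gets every vertex above $\Z^D\times\{0\}$. So for some fixed $j$, both types survive with positive probability. By the Markov property at time $t_j$, the same is true from an initial configuration $(S,\{v_j\})$, where $S$ is finite, connected and contains $o$. The process started from $(\{o\},\{v_j\})$ visits this configuration with positive probability. $\Cox$

\begin{prop}\label{prop:trap}
For $\lambda=10^7$, there are a bracket and a norm which have a $\lambda$-trap.
\end{prop}
The path $\gamma$ will make small loops in many planes, one after another. We surround it by a wall, and add directions that give shortcuts from the origin to the wall. Each shortcut needs a large loop in a plane of its own. Type $1$ can make such a loop, but the lead of type $2$ is too small for it to do so.

\medskip\noindent{\bf Proof.}
We choose $\delta>0$ small and then $n$ large. Constants in $O(\cdot)$ may depend on $\lambda$ but not on $\delta$ or $n$, and $o(1)$ refers to $n\to\infty$ with $\delta$ fixed. Put
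\[
r=1000\delta,\qquad\eps=300\lambda\delta,\qquad a=\lambda/n,\qquad m=n^2 .
\]
For $z\in W=\R^m$, define
\begin{gather*}
A(z)=\frac1n\sum_l\min\big(2|z_l|,\sqrt{|z_l|}\big),\qquad B(z)=A(z/4),\\
U(z)=a\sum_l\big(\sqrt{|z_l|}-1\big)^+ .
\end{gather*}
By concavity, $A$ and $B$ are subadditive, $A(sz)\leq sA(z)$ for $s\geq1$, and $B\leq A\leq4B$. A summand of $B$ is linear in $|z_l|$ on $[0,1]$ and is $1$-Lipschitz in $\sqrt{|z_l|}$. Therefore
\begin{equation}\label{eq:B}
B(\sigma z)\leq|\sigma|B(z)+\sqrt{|\sigma|}\,U(z)/\lambda\qquad(|\sigma|\leq1).
\end{equation}
Let $\omega=4\pi\det$ on $\R^2$. Closing a path through the origin and applying the isoperimetric inequality, we find that a planar path of length $\ell$ from $q_0$ to $q_1$ satisfies
\begin{equation}\label{eq:iso}
\Big|\tfrac12\int\omega(q,dq)\Big|^{1/2}\leq\ell+|q_0|+|q_1| .
\end{equation}

\medskip\noindent{\em Step 1: the construction.}
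Let $V_0$ consist of the pairs $(w,p)$ with $w\in\R$ and $p\in(\R^2)^m$, and put $|p|=\sum_l|p_l|$. Give $V_0$ the bracket with coordinates $a^{-2}\omega(p_l,p_l')$ and the unit ball
\[
K_0=\{|w|\leq1/\lambda,\ |p|\leq1\}.
\]
Suppose $p$ travels a length $\ell$ between two positions $p'$ and $p''$. By (\ref{eq:iso}), the resulting increment $z^c$ of $z$ satisfies
\begin{equation}\label{eq:core}
\lambda A(z^c)\leq a\sum_l\sqrt{|z^c_l|}\leq\ell+|p'|+|p''| .
\end{equation}
Let $\cC_0\subset V_0\times W$ be the compact set on which $|w|\leq2$, $A(z)\leq\frac34+8\delta$, and
\begin{equation}\label{eq:wall}
\begin{gathered}
|p|\leq r,\qquad U(z)\leq r,\qquad A(z)\geq\tfrac34-8\delta,\\
B(z)-\tfrac14\leq\tfrac34\big(A(z)-\tfrac34\big)+\delta .
\end{gathered}
\end{equation}
Note that $B\leq\frac14+7\delta$ on $\cC_0$. The {\em wall} is the part of $\cC_0$ where at least one of the four inequalities (\ref{eq:wall}) is an equality.

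Choose $\chi\in(0,1)$ so small that $\Delta_{1+\chi}$ changes each of $w,|p|,U,A,B$ by at most $\delta^2$ on $\cC_0$. Choose a finite $\chi/2$-net in the wall, for the metric of $V_0\times W$. Let $(w^j,p^j,z^j)$, $1\leq j\leq J$, be its image under $\Delta_{1+\chi}$. Then
\begin{equation}\label{eq:net}
|w^j|\leq3,\qquad|p^j|\leq2r,\qquad U(z^j)\leq2r,\qquad B(z^j)\leq\tfrac14+8\delta .
\end{equation}

Enlarge $V_0$ to $V$ by adding coordinates $y=(y_1,\ldots,y_J,y_*)$. Here $y_j\in\R^2$, while $y_*$ lies in a Euclidean space of arbitrary dimension, which will be useful later. Put $|y|=\sum_j|y_j|+|y_*|$. Add $\sum_j\omega(y_j,y_j')z^j$ to the bracket. Let the unit ball $K$ of $N$ be the convex hull of $K_0\times\{0\}$ and the sets $\pm K_j$, where
\[
K_j=\{(w^j,p^j,y):\ |y_j|\leq1,\ |y|-|y_j|\leq2\eps\}.
\]
The trap will be
\[
\cC=\{(w,p,y,z):\ (w,p,z)\in\cC_0,\ |y|\leq\eps\}.
\]
It is disjoint from $V\times\{0\}$ because $A>0$ on it.

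We first check that
\begin{equation}\label{eq:dead}
h(w,p,y,z)<1\quad\mbox{if $(w,p,z)$ is in the wall and }|y|\leq\eps .
\end{equation}
A circular arc of length $1$ with a short chord has half-angle $\varphi\in[\pi/2,\pi]$. With its chord it encloses area $(\varphi-\sin\varphi\cos\varphi)/(4\varphi^2)\geq1/(4\pi)$. Flattening it, we get a path of length at most $1$ with the same endpoints and area exactly $1/(4\pi)$. Move $y_j$ along such a path and all other coordinates of $V$ linearly. This gives $h(w^j,p^j,y,z^j)\leq1$ whenever $|y|\leq2\eps$. Hence the left side of (\ref{eq:dead}) is at most $(1+\chi)^{-1}+\chi/2<1$.

We shall use the following decomposition twice. Parametrize a path of length at most $\ell$ on an interval of length $\ell$, with velocity in $K$. Write the velocity measurably as a convex combination of points of $K_0$ and of the sets $\pm K_j$. Let $\theta_0$ and $\theta_j^\pm$ be the integrals of the coefficients, and put $\theta_j=\theta_j^++\theta_j^-$, so that $\theta_0+\sum_j\theta_j=\ell$. Let $\ell_j$ be the length travelled by $y_j$. The increment of $z$ is
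\begin{equation}\label{eq:inc}
z^c+\sum_j\sigma_jz^j,\qquad\mbox{where }\sigma_j=\tfrac12\int\omega(y_j,dy_j).
\end{equation}

\medskip\noindent{\em Step 2: proof of (T1).}
Decompose a path as in (T1), with $\ell=\lambda/2$, and put $\theta=\sum_{j\geq1}\theta_j$. Then $p$ travels at most $\lambda/2-\theta/2$, and $y$ travels at most $2\theta$. Since $|y|\leq\eps$ throughout, the definition of $\sigma_j$ and (\ref{eq:iso}) give
\[
\sum_j|\sigma_j|\leq4\pi\eps\theta\leq1,\qquad\sum_j\sqrt{|\sigma_j|}\leq2\theta+2\eps .
\]
By $A\leq4B$, (\ref{eq:B}) and (\ref{eq:net}), it follows that $A(\sum_j\sigma_jz^j)=O(\delta\theta+\delta^2)$. The hypothesis at time $\frac12$ gives $A(z(\frac12))=B(4z(\frac12))\leq\frac14+7\delta$. Using (\ref{eq:core}), we obtain
\begin{align*}
A(z(1))&\leq\tfrac14+7\delta+\frac{\lambda/2-\theta/2+2r}{\lambda}+O(\delta\theta+\delta^2)\\
&<\tfrac34+8\delta-\frac{\theta}{4\lambda}.
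\end{align*}
So the upper constraint on $A$ is strict at time $1$. As $A(z(1))\geq\frac34-8\delta$, we also get $\theta<64\lambda\delta$. Consequently
\[
|y(1)|\leq\eps/2+2\theta<\eps,\qquad|w(1)|\leq1+\tfrac12+3\theta<2 .
\]
The inequalities (\ref{eq:wall}) are strict at time $1$ by (\ref{eq:dead}). This proves (T1).

\medskip\noindent{\em Step 3: the path $\gamma$.}
Let $q=(1-1/n)^{-1}$. Start from the origin, and take $w(t)=t$ and $y(t)=0$. For each $j\in\Z$, during $[q^{j-1},q^j]$, let $p_{j\bmod m}$ run counterclockwise at speed $\lambda$ around a circle of length $aq^j$, starting and ending at $0$. This adds $q^{2j}$ to $z_{j\bmod m}$. The resulting path $\gamma$ is $\lambda$-Lipschitz, and $\gamma(q^mt)=\Delta_{q^m}\gamma(t)$.

Write $\Delta_{1/t}\gamma(t)=(1,p,0,z)$. All estimates below are uniform in $t$. We have $|p|=o(1)$ and $0\leq z_l\leq1+o(1)$. Apart from the coordinate currently in use, and up to errors $O(q^{-2m})$, the coordinates of $z$ are $\rho^2q^{-2l}$, $0\leq l\leq m-2$, for some $\rho\in[1/q,1]$. Thus $U(z)=o(1)$. Since $n\log q\to1$, a Riemann sum gives
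\begin{equation}\label{eq:track}
A(k^2z)=\int_0^k\min(2s^2,s)\frac{ds}s+o(1)=k-\tfrac14+o(1)\qquad(\tfrac12\leq k\leq2).
\end{equation}
In particular $A(z)=\frac34+o(1)$ and $B(z)=\frac14+o(1)$, so $(1,p,0,z)$ is interior to $\cC$.

\medskip\noindent{\em Step 4: the shortcuts do not reach $\gamma$ in time.}
Suppose that a path of length at most $1$ joins $0$ to $(1,p,0,z)$, and decompose it with $\ell=1$. Let $i\geq1$ maximize $\theta_i$, and put $s=1-\theta_i$. We show that $s$ is small, and then that $(w^i,p^i,z^i)$ cannot have come from the wall.

The definition of the sets $K_j$ gives
\[
\ell_j\leq\theta_j+2\eps(1-\theta_j)\leq1-s/2,\quad
\sum_j\ell_j\leq1+2\eps,\quad\sum_{j\neq i}\ell_j\leq s+2\eps .
\]
Each $y_j$ makes a closed loop, so $|\sigma_j|\leq\ell_j^2$. The coordinate $p$ travels at most $s+|p^i|$. Apply $B$ to (\ref{eq:inc}), and use (\ref{eq:B}), (\ref{eq:core}), (\ref{eq:net}) and $B(z)=\frac14+o(1)$. For large $n$ this yields
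\begin{equation}\label{eq:pure}
\tfrac14\leq(\tfrac14+8\delta)\sum_j|\sigma_j|+(s+7r)/\lambda .
\end{equation}
Since $\sum_j|\sigma_j|\leq(1-s/2)(1+2\eps)$, we conclude first that $s=O(\delta)$. Hence $\bar\sigma:=\sum_{j\neq i}|\sigma_j|=O(\delta^2)$. Inserting this and $s\leq2(1-|\sigma_i|)$ into (\ref{eq:pure}), we get
\[
1-|\sigma_i|\leq33\delta,\qquad s\leq66\delta .
\]

The $w$-coordinate gives $1\leq3|\theta_i^+-\theta_i^-|+3s$, so $|\theta_i^+-\theta_i^-|\geq\frac14$. The $p$-coordinate then gives
\begin{equation}\label{eq:w1}
|p^i|\leq4(s+|p|)\leq265\delta .
\end{equation}
By (\ref{eq:core}), therefore, $a\sum_l\sqrt{|z_l^c|}\leq332\delta$.

Put $k=|\sigma_i|^{-1/2}$, so that $1\leq k\leq1+O(\delta)$. Then
\[
z^i=\pm k^2(z-z'),\qquad\mbox{where }z'=z^c+\sum_{j\neq i}\sigma_jz^j .
\]
Minkowski's inequality gives, for each $l$,
\[
\sqrt{|z^i_l|}\leq k\sqrt{z_l+\bar\sigma}
+k\sum_{j\neq i}\sqrt{|\sigma_j|}\Big(\sqrt{|z_l^j|}-1\Big)^++k\sqrt{|z^c_l|}.
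\]
The first term exceeds $1$ for only $O(\delta n)$ values of $l$, and then by $O(\delta)$. Summing over $l$, we find
\begin{equation}\label{eq:w2}
U(z^i)\leq O(\delta^2)+2rk(s+2\eps)+332k\delta\leq333\delta .
\end{equation}

Finally, (\ref{eq:B}) and (\ref{eq:core}) give $A(k^2z')\leq332\delta/\lambda+O(\delta^2)$. By subadditivity and (\ref{eq:track}), $A(z^i)-\frac34$ is within $\delta/10$ of $k-1$, and $B(z^i)-\frac14$ is within $\delta/10$ of $(k-1)/2$. As $k\geq1$,
\begin{equation}\label{eq:w3}
A(z^i)\geq\tfrac34-\delta/10,\qquad
B(z^i)-\tfrac14\leq\tfrac34\big(A(z^i)-\tfrac34\big)+\delta/5 .
\end{equation}
By (\ref{eq:w1})--(\ref{eq:w3}), all four inequalities (\ref{eq:wall}) hold at $(w^i,p^i,z^i)$ with a margin of at least $\delta/2$. By construction, one of them is within $2\delta^2$ of equality. This is a contradiction.

Thus $h(\gamma(t))>t$ for all $t$. The points $\Delta_{1/t}\gamma(t)$ form a compact set, so $\Delta_c\gamma$ satisfies (T2) when $c<1$ is close to $1$. $\Cox$

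\section{A non-coexistence result}\label{sect:noncoex}

Call a bracket {\em nondegenerate} if $[x,\cdot]$ maps $V$ onto $W$ for each $x\neq0$; the corresponding groups are known as M\'etivier groups. Call a norm $N_0$ {\em regular} if $F_0=N_0^2$ is smooth away from $0$ with positive definite Hessian.

\begin{prop}\label{prop:non}
Fix a nondegenerate rational bracket and a regular norm $N_0$. There is a nondegenerate interval $I\subset(1,2)$ such that, for all small $\eta$, the graph in Proposition \ref{prop:scale} has $\coex(\cG)\cap I$ at most countable.
\end{prop}

We shall show that when $\lambda$ is close to $1$, a path that stays ahead of type $1$ forever can be straightened without falling behind. The limit norm $N$ is not known to be smooth, so the argument must work for every norm with $|N-N_0|\leq\eta N_0$.

Lengths, $d$ and $h$ now refer to such an $N$, and $F=N^2$. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_p$ for $L^p$ norms on $[0,1]$. Integrals without limits are over $[0,1]$. The constants $c,C$, and those in $O(\cdot)$, depend only on the bracket and $N_0$.

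The function $F_0$ is strongly convex with Lipschitz gradient. Hence
\[
H(e,u):=F_0(e+u)-F_0(e)-\nabla F_0(e)\cdot u
\]
lies between $c|u|^2$ and $C|u|^2$. On bounded sets,
\begin{equation}\label{eq:pert}
|F-F_0|\leq C\eta\quad\mbox{and}\quad F-F_0\mbox{ is $C\sqrt\eta$-Lipschitz}.
\end{equation}
Indeed, a subgradient $g$ of $F$ at $e$ satisfies $(g-\nabla F_0(e))\cdot u\leq C|u|^2+C\eta$, and we may take $|u|=\sqrt\eta$.

For a horizontal path $(x,z)$ from $0$ with bounded velocity $v$, put $\xi(t)=x(t)/t$ and $u=v-\xi=t\dot\xi$. Differentiation shows that
\begin{equation}\label{eq:id}
\int_0^tF_0(v)-tF_0(\xi(t))=\int_0^tH(\xi,u),\qquad
z(t)=\tfrac12\int_0^ts[\xi,u]\,ds .
\end{equation}
The first identity, with $|\cdot|^2$ in place of $F_0$, reads $\int_0^t|v-\xi(t)|^2=\int_0^t|u|^2$.

We also need a way to correct endpoints. Let $f$ be a real Lipschitz function with $f(0)=f(1)=0$, and let $b\in V$. Integration by parts shows that
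\begin{equation}\label{eq:corr}
\mbox{replacing $x$ by $x+fb$ changes $z(1)$ by }\Big[b,\int fv\Big].
\end{equation}
If $|\int fv|\geq c$, nondegeneracy lets us obtain any change $\zeta$ with $|b|\leq C|\zeta|$.

The first lemma uses the method of cutting a path and correcting its endpoint at a larger scale, which we take from the work of Hakavuori and Le Donne on geodesics \cite{HL,Ha}.

\begin{lemma}\label{lem:straight}
Let $\kappa\geq0$ and $\eta$ be small. Suppose that $\gamma:[0,\infty)\to\G$ is $1$-Lipschitz, starts at $0$, and satisfies $h(\gamma(t))^2\geq(1-\kappa)t^2$ for all $t$. Then
\[
E(t):=\frac1t\int_0^t|u|^2\leq C(\kappa+\eta)\qquad\mbox{for all }t>0 .
\]
\end{lemma}
{\bf Proof.}
Let $E_*=\sup_tE(t)$, which is finite. Since $h(\gamma(1))\geq\frac12$ and $|z(1)|\leq C\max_{[0,1]}|x|$, there is $t_*\leq1$ with $|x(t_*)|\geq c$. For a small constant $c'$, the function $f(t)=\min(1,t/c',(t_*-t)/c')^+$ has $|\int fv|\geq c/2$.

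Let $s$ be small, and let $v'$ be obtained by replacing $v$ by $\xi(s)$ on $[0,s]$. This lowers $\int F_0(v)$ by at least $csE(s)$ and preserves $x(1)$. It changes $z(1)$ by $-z(s)$, which has size at most $Cs^2\sqrt{E_*}$. We still have $|\int fv'|\geq c$, so (\ref{eq:corr}) restores the endpoint with $|b|\leq Cs^2\sqrt{E_*}$. Because $\int\dot f=0$, the correction raises $\int F_0$ by at most
\[
C|b|\big(\|v'-\xi(1)\|_2+|b|\big)\leq Cs^2E_* .
\]
Every path from $0$ to $\gamma(1)$ on $[0,1]$ has $\int F_0\geq1-\kappa-C\eta$, while $\int F_0(v)\leq1+C\eta$. Therefore
\[
csE(s)\leq\kappa+C\eta+Cs^2E_* .
\]
The hypotheses are invariant under rescaling $\gamma$, so $E(s)$ may be replaced by $E_*$. Taking $s$ to be a small constant completes the proof. $\Cox$

\medskip\noindent
By (\ref{eq:id}), such a path also satisfies
\begin{equation}\label{eq:near}
1-C(\kappa+\eta)\leq N(\xi(t))\leq1,\qquad|z(t)|\leq C\sqrt{\kappa+\eta}\;t^2 .
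\end{equation}

\begin{lemma}\label{lem:deform}
Let $\gamma$ be as in Lemma \ref{lem:straight}, with $\kappa>0$ small and $\eta\leq\kappa^8$. There is a horizontal path $\tilde\gamma=(\tilde x,\tilde z)$ on $[0,1]$, starting at $0$, with the following properties. Here $\ell(t)$ and $\tilde\ell(t)$ are the lengths of $\gamma$ and $\tilde\gamma$ up to time $t$.
\begin{description}
\item{(i)} $d(\gamma(t),\tilde\gamma(t))=o(t)$ and $\tilde\ell(t)-\ell(t)=o(t)$ as $t\to0$.
\item{(ii)} $h(\tilde\gamma(t))^2\geq(1-\kappa)\tilde\ell(t)^2$ and $h(\tilde\gamma(t))\geq t/2$ for all $t\leq1$.
\item{(iii)} $N(\tilde x(1))^2\geq(1-\kappa)\tilde\ell(1)^2$.
\end{description}
\end{lemma}
{\bf Proof.}
We damp $u$ by a factor that decreases slowly from $1$ to $0$. Large values of $u$ need separate treatment, since $H$ is close to quadratic only for small $u$. Put $\nu=\kappa^{1/4}$ and
\[
S_\rho u=\begin{cases}\rho u&\mbox{if }|u|\leq\nu,\\
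\min(\rho^2,1)u&\mbox{if }|u|>\nu.\end{cases}
\]
For bounded $\rho\geq0$, and nearby points $e,e'$ close to the unit sphere of $N_0$, we have
\begin{align}
|S_\rho u-\rho u|&\leq C|1-\rho|\,|u|^2/\nu,\label{eq:S1}\\
H(e',S_\rho u)&\leq\rho^2H(e,u)+C\big(|e-e'|+\nu|1-\rho|\big)|u|^2 .\label{eq:S2}
\end{align}
The first bound is immediate. For $|u|\leq\nu$, the second follows from Taylor's formula with integral remainder. For $|u|>\nu$, it follows from convexity of $H(e',\cdot)$ and the bound $|\nabla_eH(e,u)|\leq C|u|^2$.

On $(0,1]$, define $\eps(s)=s^\nu$ and
\[
\tilde u(s)=S_{1-\eps(s)}u(s),\qquad
\tilde\xi(s)=\xi(s)+\int_0^s(\tilde u-u)(r)\frac{dr}r,\qquad\tilde x(s)=s\tilde\xi(s).
\]
We have $|\tilde u-u|\leq2\eps(s)|u|$, and Lemma \ref{lem:straight} gives $\int_0^s|u|\leq C\nu^2s$. Integrating by parts, we see that the integral converges and
\begin{equation}\label{eq:xi}
|\tilde\xi(s)-\xi(s)|\leq C\nu\eps(s).
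\end{equation}
Let $\tilde\gamma$ be the horizontal path above $\tilde x$. Its velocity is $\tilde v=\tilde\xi+\tilde u$. The bound $h(\tilde\gamma(t))\geq t/2$ follows from (\ref{eq:near}) and (\ref{eq:xi}).

Fix $t\leq1$, and rescale both paths so that time $t$ becomes time $1$. The damping function becomes $\eps s^\nu$, where $\eps=t^\nu$. It differs from $\eps$ by at most $\eps\nu|\log s|$. Lemma \ref{lem:straight} gives
\[
\int(1+|\log s|)|u|\leq C\nu^2,\qquad\int(1+|\log s|)|u|^2\leq C\nu^4 .
\]
Write $e=x(1)$ and $\tilde e=\tilde x(1)$. From (\ref{eq:id}) and (\ref{eq:S1})--(\ref{eq:xi}) we obtain
\begin{gather}
|\tilde e-e|+\|\tilde v-v\|_1\leq C\eps\nu,\qquad
\tilde z(1)=(1-\eps)z(1)+O(\eps\nu^3),\label{eq:end}\\
\int H(\tilde\xi,\tilde u)\leq(1-\eps)^2\int H(\xi,u)+C\eps\nu^5.\label{eq:energy}
\end{gather}
Since $\eps\to0$ as $t\to0$, (\ref{eq:end}) proves (i). It also shows that $\int F(\tilde v)\geq\frac12$.

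If $\eps\geq1-c_0$, then (\ref{eq:pert}), (\ref{eq:id}) and (\ref{eq:energy}) give
\[
\int F(\tilde v)-F(\tilde e)\leq Cc_0^2\kappa+C\nu^5\leq\kappa\int F(\tilde v),
\]
provided that the constant $c_0$, and then $\kappa$, are small. By the Cauchy--Schwarz inequality this proves (iii), and also (ii) for these values of $t$.

Now let $\eps<1-c_0$, and put $\rho=1/(1-\eps)$. We turn a geodesic to $\tilde\gamma(1)$ into a short path to $\gamma(1)$. Let $\tilde e+w$ be the velocity of a constant speed geodesic from $0$ to $\tilde\gamma(1)$. Then $w$ is bounded and $\int w=0$. Since $\int F(\tilde e+w)\leq\int F(\tilde v)$, we get $\|w\|_2\leq C\nu^2$ from (\ref{eq:pert}), (\ref{eq:id}) and (\ref{eq:energy}).

For any constant $e'$ and function $w'$, the path from $0$ with velocity $e'+w'$ ends at
\[
\Big(e'+\int w',\ \int(s-\tfrac12)[e',w'(s)]\,ds
+\tfrac12\iint_{r<s}[w'(r),w'(s)]\,dr\,ds\Big).
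\]
Compare the velocities $e+S_\rho w$ and $\tilde e+w$ in this formula. By (\ref{eq:S1}), $\|S_\rho w-\rho w\|_1\leq C\eps\nu^3$. The double integral for $S_\rho w$ differs from $\rho$ times that for $w$ by $O(\eps\nu^4)$. Together with (\ref{eq:end}), this shows that the path with velocity $e+S_\rho w$ ends, in coordinates, at
\[
(e,\rho\tilde z(1))+O(\eps\nu^3)=\gamma(1)+O(\eps\nu^3).
\]
Correct its $V$-coordinate by adding a constant to the velocity, and then its $W$-coordinate by (\ref{eq:corr}) with $f(s)=s(1-s)$. We obtain a path to $\gamma(1)$ with velocity $e+\hat w$, where $\int\hat w=0$ and $\|\hat w-S_\rho w\|_\infty\leq C\eps\nu^3$. By (\ref{eq:S2}) and $|\nabla_uH(e,u)|\leq C|u|$,
\begin{equation}\label{eq:comp}
\int H(e,\hat w)\leq\rho^2\int H(\tilde e,w)+C\eps\nu^5 .
\end{equation}

Set
\[
Z=\int F(v)-\int F(e+\hat w),\qquad\tilde Z=\int F(\tilde v)-\int F(\tilde e+w),
\]
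and define $Z_0,\tilde Z_0$ in the same way with $F_0$. By (\ref{eq:id}),
\[
Z_0=\int H(\xi,u)-\int H(e,\hat w),\qquad
\tilde Z_0=\int H(\tilde\xi,\tilde u)-\int H(\tilde e,w).
\]
So (\ref{eq:energy}) and (\ref{eq:comp}) give $\tilde Z_0\leq(1-\eps)^2Z_0+C\eps\nu^5$. The velocities in $\tilde Z$ are within $C\eps$ in $L^1$ of those in $Z$. Hence (\ref{eq:pert}) gives
\[
|Z-Z_0|\leq C\eta,\qquad|(\tilde Z-\tilde Z_0)-(Z-Z_0)|\leq C\eps\sqrt\eta,
\]
and therefore $\tilde Z\leq(1-\eps)^2Z+C\eps\nu^5$.

The hypotheses on $\gamma$ imply $Z\leq\int F(v)-h(\gamma(1))^2\leq\kappa\int F(v)$. Also $\int F(v)=\int F(\tilde v)+O(\eps\nu)$. Since $\kappa=\nu^4$, we conclude for small $\nu$ that
\[
\tilde Z\leq(1-\eps)\kappa\int F(\tilde v)+C\eps\nu^5\leq\kappa\int F(\tilde v).
\]
As $\tilde Z=\int F(\tilde v)-h(\tilde\gamma(1))^2$, this proves (ii). $\Cox$

\medskip\noindent
The remaining argument follows the plan of H\"aggstr\"om and Pemantle \cite{HP2}. We show that in the coupling coexistence occurs for at most one rate, by letting the faster type spiral around the slower one.

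\medskip\noindent{\bf Proof of Proposition \ref{prop:non}.}
Fix a small $\kappa_0>0$. Let $I=\{\lambda>1:\kappa_0\leq1-\lambda^{-2}\leq2\kappa_0\}$, and let $\eta\leq\kappa_0^8$. Fix a finite initial configuration, and work on the almost sure event of Proposition \ref{prop:scale}. Suppose that $\lambda_1<\lambda_2$ lie in $I$, that type $2$ survives at rate $\lambda_1$, and that type $1$ survives at rate $\lambda_2$.

Take the two infinite infection paths given by (P3), parametrized by weight. Along a common subsequence, (\ref{eq:scale}) holds and their rescalings converge to $1$-Lipschitz paths $\gamma$ and $\beta$ from $0$. By (P1),
\[
\lambda_1h(\gamma(t))\geq t,\qquad h(\beta(t))=t .
\]
By (P1) and (P2), the first infection path also gets type $2$ at rate $\lambda_2$. Each of its vertices is reached by the time given by its accumulated weight divided by $\lambda_2$.

Call a $1$-Lipschitz path $\sigma:[t_0,t_1]\to\G$ {\em safe} if $t_0>0$, $\sigma(t_0)=\gamma(t_0)$, and $t<\lambda_2h(\sigma(t))$ throughout. No safe path ends on $\beta$. Indeed, given one, take a fine partition of $[t_0,t_1]$ and approximate its points by vertices at scale $R$. Choose the first vertex on the type $2$ path and the last on the type $1$ path, and join consecutive vertices by geodesics. The inequality defining safety has a uniform margin. So by (\ref{eq:scale}), (P2) applies to this path when $R$ is large. Its last vertex then gets type $2$ at rate $\lambda_2$, which is impossible.

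We now construct a safe path ending on $\beta$, always moving at unit speed. Apply Lemma \ref{lem:deform} with $\kappa=1-\lambda_1^{-2}$. For small $s$, start from $\gamma(s^2)$ at time $s^2$ and follow $\gamma$ to $\gamma(s)$. Cross to $\tilde\gamma(s)$ along a geodesic, and follow $\tilde\gamma$ to its end. By (i), the part up to $\tilde\gamma(s)$ is safe, and we reach $\tilde\gamma(t)$ at time $\tilde\ell(t)+o(s)$. By (ii) and $\lambda_1<\lambda_2$, the whole path is safe when $s$ is small. By (iii), it ends before time $\lambda_2N(\tilde x(1))$.

Continue with constant velocity $e=\tilde x(1)/N(\tilde x(1))$. Then $N(x)$ increases at rate $1$ and $z$ stays fixed, so the path remains safe. At the end we can remove $z$ at bounded cost. Put $b=(\min I-1)/8$, so that $\lambda_2\geq1+8b$. For large $L$, we have safely reached $(Le,0)$ by time $(1+4b)L$.

From there we can follow the ray to $(2Le,0)$, and then go to any point within distance $2bL$. We arrive by time $2L(1+3b)$, which is less than $(1+4b)2L$. On the last part $h\geq2L(1-b)$, so the move is safe because $(1+8b)(1-b)>1+3b$. This step can be repeated, turning the direction a little each time. The unit sphere of $N$ is compact and connected. Hence there is $k$ such that, with $L'=2^kL$, we can safely reach every point within distance $bL'$ of $(L'e',0)$, for every unit vector $e'$.

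Finally, apply (\ref{eq:near}) to $\beta$ with $\kappa=0$. It shows that $\beta(L')$ is within distance $C\eta^{1/4}L'\leq C\kappa_0^2L'$ of some such point $(L'e',0)$. Since $b\geq\kappa_0/16$, this is less than $bL'$ when $\kappa_0$ is small. So a safe path ends on $\beta$, a contradiction.

The coexistence events for different $\lambda\in I$ are therefore almost surely disjoint, and only countably many of them have positive probability. There are countably many finite initial configurations, so the proposition follows. $\Cox$

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}.}
Start from the trap in Proposition \ref{prop:trap}. The coordinate $y_*$ does not enter the bracket, and its dimension is arbitrary. We may thus arrange that $V=V'\oplus V''$, where $[V'',V]=0$ and both summands are copies of a Euclidean space of dimension divisible by $2^m$.

On that space choose symmetric, pairwise anticommuting matrices $M_1,\ldots,M_m$ whose squares are the identity. They can be taken as tensor products of $2\times2$ real Pauli matrices and identity matrices. For a small $t>0$, add
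\[
t\big(\langle M_lx_1',x_2''\rangle-\langle M_lx_2',x_1''\rangle\big)
\]
to the $l$th coordinate of $[x_1,x_2]$. For $0\neq\alpha\in\R^m$, the matrix $M_\alpha=\sum_l\alpha_lM_l$ is invertible, because its square is $|\alpha|^2$ times the identity. The form $\alpha\cdot[\cdot,\cdot]$ now has the invertible matrix
\[
\begin{pmatrix}*&tM_\alpha\\-tM_\alpha&0\end{pmatrix}.
\]
So the new bracket is nondegenerate.

Nondegeneracy is an open condition, so a further small change makes the bracket rational. We also replace the norm by a nearby regular norm $N_0$. If these changes are small enough, the set $\cC$ is still a $10^7$-trap. Let $\cG$ be the graph of Proposition \ref{prop:scale} for this bracket and $N_0$, with $\eta$ sufficiently small. Lemma \ref{lem:coex} gives (a), and Proposition \ref{prop:non} gives (b). $\Cox$

\begin{thebibliography}{99}

\bibitem{AEK} Amir, G., Elboim, D. and Kozma, G. (2026), No coexistence in the two-type Richardson model when one side is stronger than the other, arXiv:2611.30382.

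\bibitem{AG} Auffinger, A. and Gorski, C. (2021), Asymptotic shapes for stationary first passage percolation on virtually nilpotent groups, arXiv:2110.00055.

\bibitem{BT} Benjamini, I. and Tessera, R. (2014), First passage percolation on nilpotent Cayley graphs, arXiv:1410.3292.

\bibitem{B} Berestovskii, V. N. (1988, 1989), Homogeneous manifolds with intrinsic metric I, II, {\em Siberian Math. J.} {\bf 29} and {\bf 30}.

\bibitem{CS} Candellero, E. and Stauffer, A. (2021), First passage percolation in hostile environment is not monotone, arXiv:2110.05821.

\bibitem{DH} Deijfen, M. and H\"aggstr\"om, O. (2006), Nonmonotonic coexistence regions for the two-type Richardson model on graphs, {\em Electron. J. Probab.} {\bf 11}, 331--344.

\bibitem{DHs} Deijfen, M. and H\"aggstr\"om, O. (2007), The pleasures and pains of studying the two-type Richardson model, arXiv:1509.07006.

\bibitem{GM} Garet, O. and Marchand, R. (2005), Coexistence in two-type first-passage percolation models, {\em Ann. Appl. Probab.} {\bf 15}, 298--330.

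\bibitem{HP1} H\"aggstr\"om, O. and Pemantle, R. (1998), First passage percolation and a model for competing spatial growth, {\em J. Appl. Probab.} {\bf 35}, 683--692.

\bibitem{HP2} H\"aggstr\"om, O. and Pemantle, R. (2000), Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model, {\em Stochastic Process. Appl.} {\bf 90}, 207--222.

\bibitem{Ha} Hakavuori, E. (2020), Infinite geodesics and isometric embeddings in Carnot groups of step 2, {\em SIAM J. Control Optim.} {\bf 58}, 447--461.

\bibitem{HL} Hakavuori, E. and Le Donne, E. (2016), Non-minimality of corners in subriemannian geometry, {\em Invent. Math.} {\bf 206}, 693--704.

\bibitem{Hof} Hoffman, C. (2005), Coexistence for Richardson type competing spatial growth models, {\em Ann. Appl. Probab.} {\bf 15}, 739--747.

\bibitem{J} Janson, S. (1999), One, two and three times $\log n/n$ for paths in a complete graph with random weights, {\em Combin. Probab. Comput.} {\bf 8}, 347--361.

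\bibitem{P} Pansu, P. (1983), Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, {\em Ergodic Theory Dynam. Systems} {\bf 3}, 415--445.

\end{thebibliography}

\end{document}
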